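\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\D}{\nabla}
\newcommand{\DD}{\mathbb D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title[The uniaxial limit of the Beris-Edwards system]{The uniaxial limit of the Beris-Edwards system for every tumbling parameter and ill-prepared critical data}
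\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the limit of small elasticity, $L\to0$, for the Beris-Edwards system in $\R^3$ with a general elastic energy and an arbitrary tumbling parameter $\xi$. For large data in the critical space $B^{3/2}_{2,1}\times B^{1/2}_{2,1}$, we prove convergence to the full Ericksen-Leslie system up to the maximal existence time of the latter. The initial tensor need not be close to a uniaxial one: it suffices that its largest eigenvalue is simple. When $\xi\ne0$, the initial layer changes the initial velocity by an explicit amount of order one. At positive times all derivatives converge at the rate $O(L)$, and this rate is optimal.
\end{abstract}
\maketitle

\section{Introduction}

The Ericksen-Leslie theory describes a flowing nematic liquid crystal by a unit director. The Beris-Edwards theory \cite{BE} uses instead a tensor in the space $S_0$ of symmetric trace-free $3\times3$ matrices, and so allows biaxial states. The first theory is expected to arise from the second when the elastic constants are small compared with the bulk constants.

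Write $\ip AB=A_{ij}B_{ij}$, with summation over repeated indices. The rescaled Landau-de Gennes density is $f_E+L^{-1}f_B$, where $L>0$ and
\[
f_B(Q)=-\frac a2|Q|^2-\frac b3\tr Q^3+\frac c4|Q|^4+\mathrm{const},\qquad a,b,c>0.
\]
The minimizers of $f_B$ form the manifold of uniaxial tensors
\[
S_*=\{s_+(n\otimes n-\tfrac13I):|n|=1\},\qquad s_+=\frac{b+\sqrt{b^2+24ac}}{4c}.
\]
We allow any elastic density $f_E=\frac12\ip{A^{ij}(Q)\p_jQ}{\p_iQ}$ in which the linear maps $A^{ij}(Q)=A^{ji}(Q)^*$ of $S_0$ are polynomials in $Q$ and
\begin{equation}\label{LH}
\ip{A^{ij}(Q)k_ik_j\,y}{y}>0\qquad\text{for }Q\in S_0,\ y\in S_0\setminus\{0\},\ k\in\R^3\setminus\{0\}.
\end{equation}
The main example is the density with four elastic constants of Feng and Hong \cite{FH},
\begin{equation}\label{FH}
f_E=\frac{\tilde L_1}2|\D Q|^2+\frac{L_2}2\p_jQ_{ij}\p_kQ_{ik}+\frac{L_3}2\p_jQ_{ik}\p_kQ_{ij}+f_4.
\end{equation}
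Here $f_4=\frac{3L_4}{2s_+}(Q^2)_{kl}\ip{\p_kQ}{\p_lQ}$ if $L_4\ge0$, and $Q^2$ is replaced by $Q^2-|Q|^2I$ if $L_4<0$. In both cases $f_4\ge0$. Since $|yk|^2\le\frac23|y|^2|k|^2$ on $S_0$, condition \eqref{LH} holds when $\tilde L_1>0$ and $\tilde L_1+\frac23(L_2+L_3)>0$. These inequalities follow from the assumptions of \cite{FHM}, and also from those of \cite{WZZ}.

The elastic and bulk molecular fields, with values in $S_0$, are
\[
h=\p_i(A^{ij}(Q)\p_jQ)-\p_Qf_E,\qquad g(Q)=aQ+b(Q^2-\tfrac13|Q|^2I)-c|Q|^2Q.
\]
The distortion stress is $\sigma_{ij}=-\ip{\p_iQ}{A^{jk}(Q)\p_kQ}$. Fix $\xi\in\R$. For a trace-free matrix $M$ with symmetric part $D$ and skew part $\Omega$, put
\[
\cS_QM=\xi\big(DQ+QD+\tfrac23D-2\ip QD(Q+\tfrac13I)\big)-[Q,\Omega].
\]
The adjoint of this map is
\[
\cS_Q^*H=\xi\big(HQ+QH+\tfrac23H-2\ip QH(Q+\tfrac13I)\big)-[Q,H].
\]
With $(\D v)_{ij}=\p_jv_i$, $(\dv F)_i=\p_jF_{ij}$ and $\nu>0$, the Beris-Edwards system is
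\begin{equation}\label{BE}
\begin{aligned}
\p_tQ+v\cdot\D Q-\cS_Q\D v&=H,\qquad H=h+L^{-1}g(Q),\\
\p_tv+v\cdot\D v-\nu\Delta v+\D p&=\dv(\sigma-\cS_Q^*H),\qquad\dv v=0.
\end{aligned}
\end{equation}
The rotational diffusion constant has been set to $1$, which can be arranged by rescaling $t$, $v$ and the energy.

For $Q\in S_*$, let $P_Q^\top$ and $P_Q^\perp$ be the orthogonal projections onto the tangent and normal spaces of $S_*$ in $S_0$. The uniaxial system consists of the evolution equations in \eqref{BE} with
\begin{equation}\label{EL}
Q\in S_*,\qquad H=P_Q^\top h-P_Q^\perp\cS_Q\D v.
\end{equation}
Written in terms of $n$, it is an Ericksen-Leslie system with both Ericksen and Leslie stresses; see \cite{WZZ} for the coefficients when $L_4=0$. For $\xi=0$ it is the uniaxial system of \cite{FHM}.

Let $B^s=B^s_{2,1}(\R^3)$ be the inhomogeneous Besov space, and set
\begin{gather*}
X^s=\{(y,u)\in B^s\times B^{s-1}:\dv u=0\},\qquad X=X^{3/2},\\
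E^s_T=C([0,T];X^s)\cap L^1(0,T;X^{s+2}).
\end{gather*}
The space $X$ contains the divergence-free pairs in $H^2\times H^1$. It is critical for the scaling $(Q,v)\mapsto(Q,\rho v)(\rho^2t,\rho x)$ of \eqref{EL}. Fix a unit vector $e$, and put $Q_e=s_+(e\otimes e-\frac13I)$ and $U_e=(Q_e,0)$. A \emph{state} is a pair $U=(Q,v)\in U_e+X$. It is \emph{uniaxial} if $Q$ takes values in $S_*$.

We eliminate the pressure with the Leray projection $\mathbb P$ and write $\DD=\mathbb P\dv$. A \emph{solution} on $[0,T]$ is a distributional solution with
\[
U-U_e\in C([0,T];X)\cap L^2(0,T;X^{5/2}).
\]
This class contains the strong solutions of \cite{FHM}. Our first two results provide the solutions that we shall compare.

\begin{theorem}[Local existence]\label{T1}
For every $L>0$ and every state $U_0$, the system \eqref{BE} has a unique maximal solution $U_L$ on some interval $[0,T_L)$, with $U_L(0)=U_0$. For $T<T_L$ one has $U_L-U_e\in E^{3/2}_T$. If $U_0-U_e\in H^2\times H^1$, then
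\begin{equation}\label{strong}
U_L-U_e\in L^\infty(0,T;H^2\times H^1)\cap L^2(0,T;H^3\times H^2),\quad\p_tQ_L\in L^2(0,T;H^1).
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
For every uniaxial state, the system \eqref{EL} has a unique maximal solution $U$ with this initial value, on some interval $[0,T^*)$. It has the regularity stated in Theorem \ref{T1}, and it is real analytic for $t>0$.
\end{theorem}

For earlier existence results on \eqref{BE} see \cite{PZ11,PZ12,HHW,FHM}. For the Ericksen-Leslie system see \cite{WW,HLX,HM}, and \cite{DL} for small data in Besov spaces.

We now turn to the limit $L\to0$. Wang, Zhang and Zhang \cite{WZZ} justified it by a Hilbert expansion, for all $\xi$ and $L_4=0$. They assume $(\D n,v)\in C([0,T];H^{20})$ and initial data that match the expansion up to a remainder of order $L^3$. Feng, Hong and Mei \cite[Theorem 3]{FHM} treated the density \eqref{FH} and uniaxial data in $H^2\times H^1$. For $\xi=0$ they proved smooth convergence up to $T^*$, without a rate. They left the case $\xi\ne0$ open \cite[Remark 3]{FHM}. In two dimensions, Xin and Zhang \cite{XZ} proved weak convergence for one elastic constant and small $\xi$. In all these works the initial tensor lies in $S_*$ or approaches it as $L\to0$.

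We remove this restriction as well as the restriction on $\xi$. Let
\[
\cO=\{Q\in S_0:\text{the largest eigenvalue of $Q$ is simple}\}.
\]
For $Q\in\cO$ with leading unit eigenvector $n$, put $\pi(Q)=s_+(n\otimes n-\frac13I)$. Let $\Phi_\tau$ be the flow of $\dot Q=g(Q)$, and define
\[
K(Q)=-\int_0^\infty\cS^*_{\Phi_\tau(Q)}\,g(\Phi_\tau(Q))\,d\tau .
\]
For a state $U=(Q,v)$ with $Q$ valued in $\cO$, the \emph{relaxed state} and the \emph{initial layer} are
\begin{equation}\label{hat}
\widehat U=\big(\pi(Q),\,v+\DD K(Q)\big),\qquad\cI_\tau(Q)=\big(\Phi_\tau(Q)-\pi(Q),\,-\DD K(\Phi_\tau(Q))\big).
\end{equation}
Thus $U=\widehat U+\cI_0(Q)$. We shall see that $\cI_\tau(Q)$ decays exponentially in $X$. If $U$ is uniaxial, then $\widehat U=U$ and $\cI_\tau(Q)=0$.

\begin{theorem}\label{T3}
Let $\xi\in\R$. Let $U_0=(Q_0,v_0)$ be a state with $Q_0(x)\in\cO$ for all $x$, and let $U_{L,0}$ be states with $\|U_{L,0}-U_0\|_X\to0$ as $L\to0$. Let $U_L$ solve \eqref{BE} with initial value $U_{L,0}$, and let $U$ solve \eqref{EL} on $[0,T^*)$ with initial value $\widehat U_0$. Put
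\[
w_L(t)=U_L(t)-U(t)-\cI_{t/L}(Q_0),\qquad\eps_L=L+\|U_{L,0}-U_0\|_{X^{-1/2}}.
\]
Fix $T\in(0,T^*)$. Then $T_L>T$ for all small $L$, and
\begin{align}
\|w_L\|_{L^\infty(0,T;X)}+\|U_L-U\|_{L^1(0,T;X^{7/2})}&\longrightarrow0,\label{c1}\\
\|w_L\|_{L^\infty(0,T;X^{-1/2})}+\|U_L-U\|_{L^1(0,T;X)}&\le C\eps_L.\label{c2}
\end{align}
For every $t_*\in(0,T)$ there is $M$ such that, for all small $L$ and all $\beta\in\mathbb N^4$,
\begin{equation}\label{c3}
\|\p_{t,x}^\beta(U_L-U)\|_{L^\infty(t_*,T;X)}\le M^{|\beta|+1}\beta!\,\eps_L.
\end{equation}
The constants $C$ and $M$ are independent of $L$.
\end{theorem}

In particular, if $U_{L,0}=U_0$, the error is $O(L)$ in $C^m([t_*,T]\times\R^3)$ for every $m$. If moreover $U_0$ is uniaxial, \eqref{c1} and interpolation give convergence in $C([0,T];X)\cap L^2(0,T;X^{5/2})$. Together with \eqref{strong}, this contains \cite[Theorem 3]{FHM} and extends it to every $\xi$.

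Neither the rate nor the correction of the velocity is an artifact of the proof.

\begin{theorem}\label{T4}
In Theorem \ref{T3}, take $U_{L,0}=(Q_0,0)$ with $Q_0-Q_e\in C_c^\infty$ not identically zero.

{\rm(i)} If $f_E$ is given by \eqref{FH} and $Q_0$ is valued in $S_*$, then for all small $t>0$
\[
\liminf_{L\to0}L^{-1}\|Q_L(t)-Q(t)\|_{L^\infty}>0.
\]

{\rm(ii)} Let $\xi\neq0$ and $Q_0=s(x)(e\otimes e-\frac13I)$ with $s>0$. Then $(\pi(Q_0),0)$ is the equilibrium $U_e$, but the limit velocity satisfies $v(0)=\DD K(Q_0)\ne0$.
\end{theorem}

The proof of Theorem \ref{T3} has three steps. The first is a linear estimate, uniform in $L$, which controls $L^{-1}$ times the normal part of $Q_L$ in $L^1_tB^{3/2}$. The use of $L^1$ in time is what makes room for the layer. The second is the observation that the equation for $\widehat U_L$ contains no singular term. It differs from \eqref{EL} by an error of size $O(L)$. In the third step we repeat this comparison for systems depending on a complex parameter, and \eqref{c3} follows from Cauchy's inequalities.

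Several tools are borrowed. The splitting of coefficients into a smooth part and a small part follows Danchin \cite{Da}. A frequency threshold depending on the relaxation parameter is used by Crin-Barat and Danchin \cite{CD}. Variables that are constant along the fast flow are classical in singular perturbation theory \cite{Fe}, and the parameter trick is due to Angenent \cite{An}.

\begin{remark}
The set $\cO$ is exactly the basin of attraction of $S_*$ under $\Phi_\tau$ (Lemma \ref{flow}). We do not treat data that leave $\cO$, such as disclination lines, nor weak limits after $T^*$. If $T^*<\infty$, then $U_L$ cannot converge in $C([t_*,T^*];U_e+X)$, since otherwise $U$ could be continued.
\end{remark}

\begin{remark}
Condition \eqref{LH} is used only at the states where coefficients are frozen. Hence Theorems \ref{T2} and \ref{T3} also apply to the classical density with a cubic term, provided \eqref{LH} holds on $S_*$ and along the orbits $\Phi_\tau(Q_0(x))$. Solutions are then sought with values in the open set where \eqref{LH} holds.
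\end{remark}

Section 2 contains the a-priori estimates. In Section 3 we prove Theorem \ref{T2} and a local form of Theorem \ref{T3}. Theorems \ref{T3} and \ref{T4} are proved in Section 4. Section 5, which relies only on Section 2, proves Theorem \ref{T1}.

\section{A-priori estimates}

We recall some facts from \cite[Chapter 2]{BCD}. With the dyadic blocks $\Delta_j$, $j\ge-1$, the norm of $B^s$ is $\sum_j2^{js}\|\Delta_jw\|_{L^2}$. Functions in $B^{3/2}$ are continuous and vanish at infinity, and
\begin{equation}\label{prod}
\|ww'\|_{B^{s+s'-3/2}}\le C\|w\|_{B^s}\|w'\|_{B^{s'}}\qquad(s,s'\le\tfrac32,\ s+s'>0).
\end{equation}
So $\cM=\mathbb C\oplus B^{3/2}$, with a suitable equivalent norm, is a Banach algebra. It acts on $B^s$ for $-\frac32<s\le\frac32$.

Let $F$ be smooth near a compact set, and let $Q,Q'$ take values in that set and range over a bounded subset of $\cM$. Then, for a fixed integer $\ell$ and the same range of $s$,
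\begin{equation}\label{comp}
\|F(Q)\|_\cM\le C\|F\|_{C^\ell},\qquad\|F(Q)-F(Q')\|_{B^s}\le C\|F\|_{C^{\ell+1}}\|Q-Q'\|_{B^s}.
\end{equation}
For $m\in\R+H^\infty$ and all $s$,
\begin{equation}\label{comm}
\sum_j2^{js}\|[\Delta_j,m]w\|_{L^2}\le C(m,s)\|w\|_{B^{s-1}}.
\end{equation}
Finally, H\"older's inequality gives
\begin{equation}\label{interp}
\|Y\|_{L^2(0,\theta;X^{s+1})}\le C\|Y\|_{E^s_\theta},\qquad\|Y\|_{L^1(0,\theta;X^{s+3/2})}\le C\theta^{1/4}\|Y\|_{E^s_\theta}.
\end{equation}

\subsection{Properties of the bulk density}
Write $\Ad_Ry=RyR^T$. The normal and tangent spaces of $S_*$ at $Q_e$ are
\[
\mathsf N=\{y\in S_0:ye\in\R e\},\qquad\mathsf T=\{e\otimes p+p\otimes e:p\perp e\}.
\]
We decompose $y=y^\top+y^\perp$ accordingly. The field $g$ commutes with rotations and maps $Q_e+\mathsf N$ into $\mathsf N$.

The Hessian $\cH=-Dg(Q_e)$ vanishes on $\mathsf T$. Using $2cs_+^2=3a+bs_+$, one finds that it has the eigenvalue $2a+bs_+/3$ on $\R Q_e$ and the eigenvalue $bs_+$ on the orthogonal complement of $Q_e$ in $\mathsf N$. Hence $\cH$ is positive definite on $\mathsf N$.

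\begin{lemma}\label{flow}
The set $\cO$ is the basin of attraction of $S_*$, and $\pi,K$ are real analytic on $\cO$. On each compact subset of $\cO$, the maps $\Phi_\tau-\pi$ and $K\circ\Phi_\tau$ decay exponentially in every $C^\ell$ norm. Moreover,
\begin{gather}
D\pi(Q)g(Q)=0,\qquad DK(Q)g(Q)=\cS_Q^*g(Q)\qquad\text{on }\cO,\label{id1}\\
K(Q)=0,\qquad D\pi(Q)=P_Q^\top,\qquad DK(Q)=\cS_Q^*P_Q^\perp\qquad\text{on }S_*.\label{id2}
\end{gather}
\end{lemma}

\begin{proof}
The flow preserves eigenvectors. The eigenvalues $q_1\ge q_2\ge q_3$ satisfy
\[
\frac d{d\tau}(q_i-q_j)=(a-bq_k-c|Q|^2)(q_i-q_j),\qquad\{i,j,k\}=\{1,2,3\}.
\]
Thus $\cO$ and its closed complement are invariant, and $\pi\circ\Phi_\tau=\pi$.

The quantity $\ip{g(Q)}Q$ is positive for small $Q\ne0$ and negative for large $Q$. Along an orbit in $\cO$, therefore, $|Q|$ stays between two positive constants. The ratio $\rho=(q_2-q_3)/(q_1-q_2)$ solves $\dot\rho=-b(q_1-q_3)\rho$, so it tends to zero. Since the flow is a gradient flow, every limit point is a zero of $g$ of the form $s(n\otimes n-\frac13I)$ with $s>0$. This forces $s=s_+$. Hence $\Phi_\tau(Q)\to\pi(Q)$.

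Near a point of $\cO$ we can write $Q=\Ad_R(Q_e+z)$, where $R\in SO(3)$ and $z\in\mathsf N$ are analytic in $Q$ and $Re$ is the leading eigenvector. Then $\Phi_\tau(Q)=\Ad_R\Phi_\tau(Q_e+z)$. In the complexification of $Q_e+\mathsf N$, the linearly stable equilibrium $Q_e$ attracts a neighborhood exponentially. The given orbit enters this neighborhood in finite time, and so do nearby complex orbits. Hence $\Phi_\tau-\pi$ decays exponentially on a complex neighborhood of the given point. This proves the analyticity of $K$ and, by Cauchy's inequalities, the decay in $C^\ell$.

Differentiating $\pi\circ\Phi_\tau$ and $K\circ\Phi_\tau$ at $\tau=0$ gives \eqref{id1}. On $S_*$ we have $g=0$, $K=0$ and $\pi=\mathrm{id}$, which gives \eqref{id2} in tangent directions. For the normal directions, differentiate \eqref{id1} at a point of $S_*$, where the range of $Dg$ is the normal space.
\end{proof}

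By \eqref{comp}, $\|\cI_\tau(Q_0)\|_X\le Ce^{-\gamma\tau}$ for some $\gamma>0$. Next put
\[
Z(U)=h+\cS_Q\D v-v\cdot\D Q,\qquad W(U)=\nu\D v-v\otimes v+\sigma-\cS_Q^*h.
\]
Then \eqref{BE} reads
\begin{equation}\label{split}
\p_tU=L^{-1}G(U)+(Z,\DD W),\qquad G(U)=\big(g(Q),-\DD\,\cS_Q^*g(Q)\big).
\end{equation}

\begin{lemma}\label{slow}
Let $\cV(U)=\big(D\pi(Q)Z,\ \DD(W+DK(Q)Z)\big)$. The system \eqref{EL} is $\p_tU=\cV(U)$ for uniaxial $U$. Every solution of \eqref{BE} with $Q$ valued in $\cO$ satisfies
\begin{equation}\label{sloweq}
\p_t\widehat U=\cV(U).
\end{equation}
On bounded sets of states with $Q$ valued in a fixed compact subset of $\cO$, the map $\cV$ is bounded and Lipschitz from $X$ to $X^{-1/2}$, and $Z$ is bounded in $B^{-1/2}$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{id2}, because $v\cdot\D Q$ is tangent to $S_*$. In $\p_t\widehat U$ the terms containing $L^{-1}$ cancel by \eqref{id1}, which gives \eqref{sloweq}. Finally, $Z$ and $W$ are sums of smooth functions of $Q$ multiplied by an entry of $(\D^2Q,\D v)\in B^{-1/2}$ or by two entries of $(\D Q,v)\in B^{1/2}$. Apply \eqref{prod} and \eqref{comp}.
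\end{proof}

By analytic continuation, \eqref{id1}, \eqref{id2} and Lemma \ref{slow} remain valid for complex states with $Q$ valued in a small complex neighborhood of $S_*$.

\subsection{Some a-priori estimates}
We begin with an ordinary differential equation which models one dyadic block.

\begin{lemma}\label{ode}
Let $\mathsf A,\mathsf V$ be self-adjoint operators on Hilbert spaces $\mathcal Y,\mathcal W$, and let $\mathsf B:\mathcal W\to\mathcal Y$. Let $P$ be an orthogonal projection in $\mathcal Y$, and let $\cH=P\cH P$ be self-adjoint. Assume that $\mathsf A,\mathsf V\ge\alpha>0$ and $\cH\ge\alpha P$, and that $\mathsf A,\mathsf V,\mathsf B,\cH$ have norm at most $1/\alpha$. For $\kappa\ge0$ put $\mathsf A_\kappa=\mathsf A+\kappa\cH$. Every solution $Y=(y,u)$ of
\begin{equation}\label{odeeq}
y'=\mathsf Bu-\mathsf A_\kappa y+f_1,\qquad u'=-\mathsf Vu-\mathsf B^*\mathsf A_\kappa y+f_2
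\end{equation}
on an interval $[0,\theta]$ satisfies
\[
\sup|Y|+\int_0^\theta(|Y|+\kappa|Py|)\le C(\alpha)\,d,\qquad d=|Y(0)|+\int_0^\theta(|f_1|+|f_2|).
\]
\end{lemma}

\begin{proof}
Put $\mathcal E=\ip{\mathsf A_\kappa y}y+|u|^2$. The terms containing $\mathsf B$ cancel in $\mathcal E'$, so
\[
\tfrac12\mathcal E'=-|\mathsf A_\kappa y|^2-\ip{\mathsf Vu}u+\ip{\mathsf A_\kappa y}{f_1}+\ip u{f_2}.
\]
If $\kappa\le\kappa_0$, then $\mathcal E$ is comparable to $|Y|^2$, and
\[
\tfrac12\mathcal E'\le-\alpha\mathcal E+C\mathcal E^{1/2}(|f_1|+|f_2|).
\]
This proves the estimate with a constant $C(\alpha,\kappa_0)$.

For large $\kappa$, put $z=Py$, $y_1=y-z$ and $u_1=u-\mathsf B^*z$. Then
\begin{align*}
z'+\kappa\cH z&=P(\mathsf Bu-\mathsf Ay+f_1),\\
y_1'&=(1-P)(\mathsf Bu-\mathsf Ay+f_1),\\
u_1'&=-(\mathsf V+\mathsf B^*P\mathsf B)u-\mathsf B^*(1-P)\mathsf Ay+f_2-\mathsf B^*Pf_1.
\end{align*}
So $(y_1,u_1)$ solves a system \eqref{odeeq} with $\kappa=0$ and operators $(1-P)\mathsf A(1-P)$, $(1-P)\mathsf B$, $\mathsf V+\mathsf B^*P\mathsf B$. Its forcing is bounded by $C(|z|+|f_1|+|f_2|)$. The first case gives
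\[
\sup|(y_1,u_1)|+\int|(y_1,u_1)|\le C\Big(d+\int|z|\Big).
\]
The equation for $z$ now yields $\sup|z|+\kappa\int|z|\le C'(d+\int|z|)$ with $C'=C'(\alpha)$. Take $\kappa_0=2C'$ and absorb the last term when $\kappa\ge\kappa_0$.
\end{proof}

Let $y$ take values in a finite-dimensional Euclidean space. Fix a constant orthogonal projection $P$ of this space, possibly zero, and a constant symmetric map $\cH=P\cH P$ that is positive definite on the range of $P$. For $Y=(y,u)$ with $\dv u=0$, consider
\begin{equation}\label{lin}
\begin{aligned}
\p_ty&=\cS\D u+H+f_1,\qquad H=A^{ik}\p_i\p_ky-L^{-1}\cH y,\\
\p_tu&=\DD(V\D u-\cS^*H)+f_2.
\end{aligned}
\end{equation}
The real coefficients $A^{ik}=(A^{ki})^*$, $\cS$ and $V=V^*$ have entries in $\cM$ and do not depend on $t$. We assume that $V$ and $A^{ik}\eta_i\eta_k$, $|\eta|=1$, are uniformly positive definite. On an interval $[0,\theta]$ put
\[
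\nn Y_s=\|Y\|_{E^s_\theta}+L^{-1}\|Py\|_{L^1(0,\theta;B^s)}.
\]

\begin{prop}\label{linear}
Let $s\in\{-\frac12,\frac32\}$. There are $\theta_0,C_0>0$, independent of $L$, with the following property. For $\theta\le\theta_0$, $Y(0)\in X^s$ and $f=(f_1,f_2)\in L^1(0,\theta;X^s)$, the system \eqref{lin} has a unique solution in $E^s_\theta$, and
\begin{equation}\label{linest}
\nn Y_s\le C_0d,\qquad d=\|Y(0)\|_{X^s}+\|f\|_{L^1X^s}.
\end{equation}
\end{prop}

\begin{proof}
Let $Y\in E^s_\theta$ be a solution, and put
\[
N=\|Y\|_{L^1X^{s+3/2}}+L^{-1}\|Py\|_{L^1B^{s-1/2}}.
\]

\emph{Step 1: smooth coefficients.} Suppose that the coefficients lie in $\R+H^\infty$. We claim that
\begin{equation}\label{step}
\nn Y_s\le C_1d+C_2N,
\end{equation}
where $C_1$ depends only on $s$, $\cH$, the ellipticity constants and the sup norms of the coefficients. Neither constant depends on $L$.

For $j\ge0$, let $\Pi_j$ be the Fourier projection onto the dyadic annulus that carries $\Delta_j$. On the range of $\Pi_j$, with $u$ divergence free, define
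\[
\mathsf A=-4^{-j}\Pi_j\p_iA^{ik}\p_k,\qquad\mathsf B=2^{-j}\Pi_j\cS\D,\qquad\mathsf V=-4^{-j}\Pi_j\DD V\D,\qquad\kappa=4^{-j}L^{-1}.
\]
Then $\mathsf B^*=-2^{-j}\Pi_j\DD\cS^*$. By G\aa rding's inequality there is $j_0$ such that Lemma \ref{ode} applies for all $j\ge j_0$, with $\alpha$ depending only on the quantities allowed in $C_1$. We have
\begin{align*}
\Delta_jH&=-4^j\mathsf A_\kappa\Delta_jy+\Pi_j\big([\Delta_j,A^{ik}]\p_i\p_ky-(\p_iA^{ik})\p_k\Delta_jy\big),\\
\p_t\Delta_jy&=2^j\mathsf B\Delta_ju+\Delta_jH+\Pi_j[\Delta_j,\cS]\D u+\Delta_jf_1,\\
\p_t\Delta_ju&=-4^j\mathsf V\Delta_ju+2^j\mathsf B^*\Delta_jH+\Pi_j\DD\big([\Delta_j,V]\D u-[\Delta_j,\cS^*]H\big)+\Delta_jf_2.
\end{align*}
Thus $(\Delta_jy,2^{-j}\Delta_ju)$ solves \eqref{odeeq} in the time variable $4^jt$. Apply Lemma \ref{ode}, multiply by $2^{js}$, and sum over $j\ge j_0$. By \eqref{comm}, the commutators and the term with $\p_iA^{ik}$ contribute at most
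\[
C_2\big(\|Y\|_{L^1X^{s+1}}+L^{-1}\|Py\|_{L^1B^{s-1}}\big)\le CC_2N.
\]
For the finitely many blocks $j<j_0$, the $L^1$ norms in $\nn Y_s$ are bounded by a multiple of $N$. The sup norms are bounded by $d$ plus a multiple of $N$, by integrating \eqref{lin} in time. This proves \eqref{step}.

\emph{Step 2: general coefficients.} Use a frequency cut-off to approximate the coefficients within $\eta$ in $\cM$, and move the differences into $f$. By \eqref{prod} this increases $d$ by at most $C\eta\nn Y_s$. Since $C_1$ stays bounded as $\eta\to0$, a small fixed $\eta$ gives \eqref{step} again, with new constants.

Next, $\p_tPy+L^{-1}\cH Py=P(\cS\D u+A^{ik}\p_i\p_ky+f_1)$. Duhamel's formula and \eqref{prod} in $B^{s-1/2}$, followed by \eqref{interp}, give
\[
N\le C\big(d+\|Y\|_{L^1X^{s+3/2}}\big)\le C\big(d+\theta^{1/4}\nn Y_s\big).
\]
For small $\theta_0$ this proves \eqref{linest}, and hence uniqueness.

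\emph{Step 3: existence.} The estimate holds uniformly along the segment joining $(A^{ik},\cS,V)$ to $(\delta^{ik},0,1)$. At the latter endpoint, \eqref{lin} consists of decoupled heat equations, some with damping. The method of continuity in $\{Y\in E^s_\theta:\p_tY\in L^1X^s\}$ gives existence.
\end{proof}

By linearity, the proposition also holds for complex data.

\subsection{The nonlinear terms}
We call a forcing $f(Y)=(n_1,\DD n_2)$ \emph{admissible with constants $(\delta,C_\sharp)$} if the entries of $n_1,n_2$ are finite sums of terms
\begin{equation}\label{terms}
m_1(y)\zeta,\qquad m_2(y)\omega\omega',\qquad m_3(y)\omega,\qquad m_4(y)
\end{equation}
of the following kind.
\begin{itemize}
\item $\zeta$ is an entry of $(\D^2y,\D u,L^{-1}Py)$, and $\omega,\omega'$ are entries of $(\D y,u)$.
\item Each $m_i(y)=\sum_\gamma m_{i,\gamma}y^\gamma$ is a power series with coefficients in $\cM$, which may depend continuously on $t$.
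\item For a fixed $\rho_0>0$, the sum $\sum_\gamma\|m_{i,\gamma}\|_\cM\rho_0^{|\gamma|}$ is at most $C$ for $i=1,2$, and at most $C_\sharp$ for $i=3,4$.
\item $\|m_1(0)\|_\cM\le C\delta$ and $m_4(0)\in B^{3/2}$.
\end{itemize}
The constants $C$ and $\rho_0$ will not depend on $\delta$ or $C_\sharp$. Let $C_0$ be the larger of the two constants in Proposition \ref{linear}.

\begin{lemma}\label{fix}
There is $r_0>0$, independent of $C_\sharp$ and $L$, such that the following holds whenever $f$ is admissible, $\delta,r\le r_0$ and $\theta\le\theta(r,C_\sharp)$.

{\rm(i)} If $\|Y(0)\|_X\le r/(8C_0)$, then \eqref{lin} with forcing $f(Y)$ has a unique solution with $\nn Y_{3/2}\le r$. It is Lipschitz in $Y(0)$, and holomorphic in any parameter on which $f$ depends holomorphically. This remains true if we add to $f$ a holomorphic function of $Y$ whose norm in $L^1X$ is at most $r/(16C_0)$ for $\nn Y_{3/2}<2r$.

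{\rm(ii)} Let $P=0$. Suppose that $Y,Y'$ have norm at most $r_0$ in $C([0,\theta];X)\cap L^2X^{5/2}$ and solve \eqref{lin} with forcings $f(Y)+f_0$ and $f(Y')$ respectively. Then
\[
\|Y-Y'\|_{E^{-1/2}_\theta}\le2C_0\big(\|Y(0)-Y'(0)\|_{X^{-1/2}}+\|f_0\|_{L^1X^{-1/2}}\big).
\]
\end{lemma}

\begin{proof}
(i) Let $\nn Y_{3/2}<2r$. Then $y$, $\omega$ and $\zeta$ are $O(r)$ in $L^\infty B^{3/2}$, $L^2B^{3/2}$ and $L^1B^{3/2}$ respectively. Since $B^{3/2}$ is an algebra, $f$ is holomorphic on this ball, and
\[
\|f(Y)\|_{L^1X}\le C(\delta+r)r+CC_\sharp\theta^{1/2}\le r/(16C_0)
\]
when $r_0$ and $\theta$ are small. Let $\mathcal T(Y)$ be the solution of \eqref{lin} with the given initial value and the forcing evaluated at $Y$. Then $\nn{\mathcal T(Y)}_{3/2}\le r/4$. By Cauchy's inequality, $\mathcal T$ is a $\frac14$-contraction of the closed ball of radius $r$. The assertions follow from the contraction principle. The solution is real if the data and the forcing are real.

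(ii) Put $D=\|Y-Y'\|_{E^{-1/2}_\theta}$, and let $[\,\cdot\,]$ denote the difference of the values at $Y$ and $Y'$. By \eqref{interp},
\[
\|[\zeta]\|_{L^1B^{-1/2}}+\|[\omega]\|_{L^2B^{-1/2}}+\|[y]\|_{L^2B^{1/2}}+\|[y]\|_{L^\infty B^{-1/2}}\le CD.
\]
Also $[m_i]=\tilde m_i[y]$, where $\|\tilde m_i\|_\cM$ is at most $C$ for $i=1,2$ and at most $CC_\sharp$ for $i=3,4$. Both solutions have $\|\zeta\|_{L^2B^{1/2}}+\|\omega\|_{L^2B^{3/2}}\le Cr_0$.

For $[m_1]\zeta$ we use $B^{1/2}\cdot B^{1/2}\subset B^{-1/2}$. For all other terms we use $B^{3/2}\cdot B^{-1/2}\subset B^{-1/2}$. The result is
\[
\|f(Y)-f(Y')\|_{L^1X^{-1/2}}\le C\big(\delta+r_0+C_\sharp\theta^{1/2}\big)D.
\]
Apply Proposition \ref{linear} with $s=-\frac12$ and absorb this term.
\end{proof}

\section{Proof of Theorem \ref{T2}}

We introduce coordinates in which $S_*$ is flat. For $y\in S_0$ put
\[
J(y)=s_+^{-2}[y,Q_e],\qquad\Theta(y)=\Ad_{e^{J(y)}}(Q_e+y^\perp).
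\]
The matrix $J(y)$ is skew, depends only on $y^\top$, and satisfies $[J(y),Q_e]=y^\top$. Hence $D\Theta(0)$ is the identity, and $\Theta$ is an analytic chart near $0$. For small $y$,
\begin{equation}\label{chart}
\pi(\Theta(y))=\Theta(y^\top),\qquad g(\Theta(y))=\Ad_{e^{J(y)}}g(Q_e+y^\perp)=-\cH(y)y^\perp,
\end{equation}
where $\cH(y)$ is analytic and $\cH(0)=\cH$.

\begin{lemma}\label{frame}
Let $Q_*\in Q_e+B^{3/2}$ be valued in $S_*$. Then $Q_*=\Ad_RQ_e$ for an $SO(3)$-valued map $R$ that is a limit in $\cM$ of $SO(3)$-valued maps in $I+C_c^\infty$.
\end{lemma}

\begin{proof}
Approximate $Q_*$ uniformly by $Q_1=\pi(Q_e+\phi)$ with $\phi\in C_c^\infty$. Since $\R^3$ is contractible, $Q_1=\Ad_{R_1}Q_e$ for a smooth $R_1:\R^3\to SO(3)$. Outside a ball, $R_1$ lies in the stabilizer of $Q_e$. After multiplication on the right by a constant element of the stabilizer, it is there a rotation about $e$.

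The exterior of a ball is simply connected, so the angle of this rotation is a smooth real function. Enlarge the ball, extend the angle smoothly to $\R^3$, and multiply $R_1$ on the right by the opposite rotation. We obtain $R_1\in I+C_c^\infty$.

By \eqref{comp} and \eqref{chart}, $\Ad_{R_1^T}Q_*=\Theta(y_1)$ with $y_1\in B^{3/2}$ valued in $\mathsf T$. Take $R=R_1e^{J(y_1)}$, and approximate $y_1$ by $\mathsf T$-valued functions in $C_c^\infty$.
\end{proof}

Fix a uniaxial state $U_*=(Q_*,v_*)$, and let $R$ be given by Lemma \ref{frame}. For $\eta>0$ choose a rotation field $R^\sharp\in I+C_c^\infty$ and a divergence-free $v^\sharp\in H^\infty$ with
\[
\|R^\sharp-R\|_\cM+\|v^\sharp-v_*\|_{B^{1/2}}\le\eta.
\]
Below, $C$ denotes constants independent of $\eta$ and $L$. Constants $C_\sharp$ may depend on $R^\sharp$ and $v^\sharp$, but not on $L$. We use the unknown $Y=(y,u)$ defined by
\begin{equation}\label{coord}
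Q=\Ad_{R^\sharp}\Theta(y),\qquad v=v^\sharp+u.
\end{equation}
A state within a small distance $\eps$ of $U_*$ in $X$ has $\|Y\|_X\le C(\eps+\eta)$. It is uniaxial exactly when $y^\perp=0$. The change of variables and its inverse are Lipschitz in $X$ and in $X^{-1/2}$, by \eqref{comp}.

Write \eqref{BE} or \eqref{EL} as $\p_tU=\mathcal F(U)$. For small $\lambda=(\lambda_0,\lambda')\in\mathbb C\times\mathbb C^3$ we consider more generally
\begin{equation}\label{par}
\p_tU=(1+\lambda_0)\mathcal F(U)+\lambda'\cdot\D U.
\end{equation}

\begin{lemma}\label{reduce}
In the coordinates \eqref{coord}, both versions of \eqref{par} have the form \eqref{lin}, with coefficients depending only on $Q_*$ and $R$. The forcing is holomorphic in $\lambda$ and admissible with constants $(\eta+|\lambda|,C_\sharp)$. For \eqref{BE}, $y$ is valued in $S_0$ and $Py=y^\perp$. For \eqref{EL}, $y$ is valued in $\mathsf T$ and $P=0$.
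\end{lemma}

\begin{proof}
Multiply the equation for $Q$ by the inverse of $\Ad_{R^\sharp}D\Theta(y)$. In the case of \eqref{EL} the result is valued in $\mathsf T$. By the chain rule, the expression $\p_i\p_kQ-\Ad_{R^\sharp}D\Theta(y)\p_i\p_ky$ consists of terms of the last three types in \eqref{terms}. The same is true of $\D v-\D u$, $v\cdot\D Q$, $v\otimes v$, $\sigma$, the part of $h$ quadratic in $\D Q$, and $\lambda'\cdot\D Q$. Also $\lambda'\cdot\D v=\DD(v\otimes\lambda')$.

Derivatives of $R^\sharp$ and factors $v^\sharp$ occur only in $m_3$ and $m_4$, and each $m_4$ contains such a factor. By \eqref{chart}, the singular field is
\[
L^{-1}g(Q)=-\Ad_{R^\sharp}\cH(y)\,L^{-1}y^\perp.
\]
So all remaining terms have the form $m(R^\sharp,y,\lambda)\zeta$, with $m$ polynomial in $R^\sharp,\lambda$ and analytic in $y$. We put $m(R,0,0)\zeta$ into the linear part. The difference is a term of the first type in \eqref{terms}, with $\delta=\eta+|\lambda|$.

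For \eqref{BE}, the linear part is \eqref{lin} with
\[
A^{ik}=\Ad_{R^T}A^{ik}(Q_*)\Ad_R,\qquad\cS=\Ad_{R^T}\cS_{Q_*},\qquad V=\nu.
\]
For \eqref{EL}, it is \eqref{lin} with these $A^{ik}$ restricted and projected to $\mathsf T$, with $\cS$ projected to $\mathsf T$, and with $V=\nu+\cS_{Q_*}^*P_{Q_*}^\perp\cS_{Q_*}$. Uniform ellipticity follows from \eqref{LH} and the compactness of $S_*$.
\end{proof}

For a small $r>0$, choose $\eta$ and $\eps$ to be small multiples of $r$, and then choose $\theta$ small. By Lemmas \ref{fix}(i) and \ref{reduce}, both versions of \eqref{par} have solutions on $[0,\theta]$ with
\begin{equation}\label{ball}
\nn Y_{3/2}\le r.
\end{equation}
This holds for all $L\in(0,1]$, for all $\lambda$ with $\max_i|\lambda_i|<r$, and for all initial states within $\eps$ of $U_*$, which must be uniaxial in the case of \eqref{EL}. We denote these solutions by $U_L^\lambda$ and $U^\lambda$. They are holomorphic in $\lambda$. The chain rule gives, after decreasing $\theta$,
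\begin{equation}\label{p1}
\|U_L^\lambda-U_*\|_{L^\infty X}+\|U_L^\lambda-U_e\|_{L^1X^{7/2}}\le Cr+C_\sharp\theta^{1/2}\le Cr,
\end{equation}
and the same bound for $U^\lambda$.

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Taking $\lambda=0$ gives local existence, on a common interval for all uniaxial data near $U_*$. Suppose that two solutions equal $U_*$ at some time. If $\eta$ is small, both have norm at most $r_0$ in $C([0,\theta];X)\cap L^2X^{5/2}$ on a short subsequent interval, in the coordinates \eqref{coord}. They coincide there by Lemma \ref{fix}(ii). Hence there is a unique maximal solution.

On $[0,T]$ with $T<T^*$ its trajectory is compact in $U_e+X$. So it consists of finitely many of the local solutions just constructed, and $U-U_e\in E_T^{3/2}$. These local solutions are Lipschitz in their data, and \eqref{strong} follows exactly as in Section 5.

For small real $\lambda$, undoing the linear change of variables and using uniqueness gives
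\[
U^\lambda(t,x)=U((1+\lambda_0)t,x+t\lambda'),\qquad0\le t\le\theta/2.
\]
Therefore, in the sense of distributions,
\begin{equation}\label{der}
\p_\lambda^\beta U^\lambda\big|_{\lambda=0}=t^{|\beta|}\p_{t,x}^\beta U.
\end{equation}
Cauchy's inequalities and \eqref{p1} bound this by $C\beta!\,r^{-|\beta|}$ in $L^\infty(0,\theta/2;X)$ for $\beta\neq0$. Thus $U$ is analytic for $t>0$.
\end{proof}

By the uniqueness in Theorem \ref{T1}, the identity \eqref{der} also holds for $U_L^\lambda$. We can now compare the two systems on $[0,\theta]$.

\begin{prop}\label{local}
Let $U_*$, $r$, $\eps$, $\theta$ be as above, with $r$ small, and let $L\in(0,1]$. Let $U_L$ and $U$ solve \eqref{BE} and \eqref{EL} with initial values within $\eps$ of $U_*$. Both solutions exist on $[0,\theta]$ and satisfy \eqref{p1}. With $d=L+\|\widehat U_L(0)-U(0)\|_{X^{-1/2}}$,
\begin{gather}
\|\widehat U_L-U\|_{L^\infty(0,\theta;X^{-1/2})}+\|U_L-U\|_{L^1(0,\theta;X)}\le Cd,\label{p2}\\
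\|\p_{t,x}^\beta(U_L-U)\|_{L^\infty(t_*,\theta/2;X)}\le M^{|\beta|+1}\beta!\,d\qquad(0<t_*<\theta/2).\label{p3}
\end{gather}
Here $M$ is independent of $L$, $\beta$ and the initial values.
\end{prop}

\begin{proof}
Let $(y,u)$ be the coordinates of $U_L^\lambda$. By \eqref{chart}, the coordinates of its relaxed state $\widehat U_L^\lambda$ are
\[
\widehat Y=\big(y^\top,\,u+\DD K(Q_L^\lambda)\big).
\]
The map $K$ commutes with rotations and vanishes on $S_*$. Hence $K(Q_L^\lambda)=\Ad_{R^\sharp}(k(y)y^\perp)$ with $k$ analytic. It follows that $\widehat Y$ has norm at most $Cr+C_\sharp\theta^{1/2}\le r_0$ in $C([0,\theta];X)\cap L^2X^{5/2}$, if $r$ and $\theta$ are small. Moreover, the last term in the definition of $\nn\cdot_{3/2}$ and \eqref{ball} give
\begin{equation}\label{normal}
\|U_L^\lambda-\widehat U_L^\lambda\|_{L^1X}\le C\|y^\perp\|_{L^1B^{3/2}}\le CL.
\end{equation}

The computation in Lemma \ref{slow} gives
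\[
\p_t\widehat U_L^\lambda=(1+\lambda_0)\cV(U_L^\lambda)+\lambda'\cdot\D\widehat U_L^\lambda.
\]
So $\widehat U_L^\lambda$ solves the uniaxial version of \eqref{par} with the error $(1+\lambda_0)(\cV(U_L^\lambda)-\cV(\widehat U_L^\lambda))$. By Lemma \ref{slow} and \eqref{normal}, this error is $O(L)$ in $L^1X^{-1/2}$. Passing to the coordinates \eqref{coord} multiplies its first component by a matrix that is bounded in $\cM$. Lemma \ref{fix}(ii) therefore gives
\[
\|\widehat U_L^\lambda-U^\lambda\|_{L^\infty X^{-1/2}}+\|\widehat U_L^\lambda-U^\lambda\|_{L^1X}\le Cd.
\]
Together with \eqref{normal}, this shows that
\[
\|U_L^\lambda-U^\lambda\|_{L^1X}\le Cd\qquad\text{for all complex $\lambda$ with }\max_i|\lambda_i|<r.
\]
Taking $\lambda=0$ proves \eqref{p2}. Cauchy's inequalities and \eqref{der} give
\[
\big\|t^{|\beta|}\p_{t,x}^\beta(U_L-U)\big\|_{L^1(0,\theta/2;X)}\le C\beta!\,r^{-|\beta|}d.
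\]
Use this for $\p^\beta$ and $\p_t\p^\beta$, and apply the embedding $W^{1,1}(t_*,\theta/2;X)\subset L^\infty(t_*,\theta/2;X)$. This proves \eqref{p3}.
\end{proof}

\section{Smooth convergence}

We now assume the hypotheses of Theorem \ref{T3}. Proposition \ref{local} applies only near uniaxial states, so we must first cross the initial layer.

The range of $Q_0$ has compact closure in $\cO$, because $Q_0$ is continuous and tends to $Q_e$ at infinity. By Lemma \ref{flow}, the same is true of the union of the orbits $\Phi_\tau(Q_0(x))$. Put
\[
U^0(\tau)=\widehat U_0+\cI_\tau(Q_0).
\]
Then $U^0\in C^1([0,\infty);U_e+X)$ and $U^0(0)=U_0$. By \eqref{id1}, $\p_\tau U^0=G(U^0)$, where $G$ is defined in \eqref{split}.

\begin{lemma}\label{layer}
Let $\tau_0<\infty$. Then $T_L>L\tau_0$ for small $L$, and
\[
\sup_{0\le\tau\le\tau_0}\|U_L(L\tau)-U^0(\tau)\|_X+\|U_L-U_e\|_{L^1(0,L\tau_0;X^{7/2})}\longrightarrow0.
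\]
\end{lemma}

\begin{proof}
Fix $\tau_1\in[0,\tau_0]$. We shall find $\vartheta>0$ with the following property. If $[\tau',\tau'']\subset[0,\tau_0]$ lies within $\vartheta$ of $\tau_1$ and $U_L(L\tau')\to U^0(\tau')$ in $X$, then the conclusion holds on $[\tau',\tau'']$. The lemma follows from this by compactness and a finite induction.

Let $U^\sharp-U_e$ be a frequency cut-off of $U^0-U_e$, within $\eta$ of it in $C^1([0,\tau_0];X)$. Write
\[
U_L(t)=U^\sharp(t/L)+Y(t),\qquad L\tau'\le t\le L\tau''.
\]
This time interval has length at most $2L\vartheta$. We use \eqref{lin} with $P=0$, $V=\nu$, and with $A^{ik}$ and $\cS$ evaluated at $\Phi_{\tau_1}(Q_0)$.

The terms $(Z,\DD W)$ in \eqref{split} produce this linear part and an admissible forcing with constants $(\vartheta+\eta,C_\sharp)$. The rest of the forcing is $L^{-1}(G(U^\sharp+Y)-\p_\tau U^\sharp)$. The map $G$ is a continuous polynomial from $U_e+X$ to $X$, and $\p_\tau U^0=G(U^0)$. So, for $\nn Y_{3/2}<2r$, this term has norm at most $C\vartheta(r+\eta)$ in $L^1X$.

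Choose $\vartheta$ so small that $\vartheta\le r_0/2$ and $2C\vartheta\le1/(16C_0)$. Given any small $r$, take $\eta\le\min\{r,r/(16C_0)\}$. For small $L$, the initial value $Y(L\tau')$ and the length of the interval satisfy the conditions of Lemma \ref{fix}(i). Hence $\nn Y_{3/2}\le r$. The norm of $U^\sharp(\cdot/L)-U_e$ in $L^1X^{7/2}$ on this interval is at most $C_\sharp L$. Let $L\to0$ and then $r\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
\emph{Step 1: a short interval.} Apply Proposition \ref{local} with $U_*=\widehat U_0$ and a small $r$, obtaining $\eps$ and $\theta$. Choose $\tau_0$ such that
\[
\|\cI_\tau(Q_0)\|_X\le\min\{\eps/2,r\}\qquad\text{for }\tau\ge\tau_0,
\]
and put $t_L=L\tau_0$. By Lemma \ref{layer} and the continuity of $U$, both $U_L(t_L)$ and $U(t_L)$ lie within $\eps$ of $U_*$ for small $L$.

On $[0,t_L]$ the states $U_L$ are bounded, and $Q_L$ takes values in a fixed compact subset of $\cO$. By Lemma \ref{slow}, $\p_t\widehat U_L$ and $\p_tU$ are bounded there in $X^{-1/2}$. By \eqref{comp}, $\|\widehat U_{L,0}-\widehat U_0\|_{X^{-1/2}}\le C\eps_L$. Hence $\|\widehat U_L-U\|_{X^{-1/2}}\le C\eps_L$ on $[0,t_L]$. Also $\|U_L-U\|_{L^1(0,t_L;X)}\le CL$.

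Now apply Proposition \ref{local} from the time $t_L$. We obtain
\begin{equation}\label{first}
\|\widehat U_L-U\|_{L^\infty(0,\theta/2;X^{-1/2})}+\|U_L-U\|_{L^1(0,\theta/2;X)}\le C\eps_L.
\end{equation}
We also obtain \eqref{c3} on $[t_*,\theta/2]$ for every $t_*\in(0,\theta/2)$, as soon as $t_L\le t_*/2$.

\emph{Step 2: continuation and proof of \eqref{c3}.} The set $U([0,T])$ is compact. Cover it by finitely many balls of radius $\eps/2$ given by Proposition \ref{local}. We find $\eps',\theta'>0$ such that \eqref{p3} holds up to time $\theta'/2$, with uniform constants, for any pair of data within $\eps'$ of a point $U(t)$, $t\le T$.

Suppose that \eqref{c3} is known on $[t_*,t_1]$, where $t_*<t_1<T$. Put $t_0=\max\{t_*,t_1-\theta'/4\}$. Then $\|U_L(t_0)-U(t_0)\|_X\le C\eps_L$. Since $U(t_0)$ is its own relaxed state, \eqref{comp} gives the same bound for $\widehat U_L(t_0)-U(t_0)$.

Restarting at $t_0$, we continue $U_L$ and extend \eqref{c3} to $[t_*,t_1+\theta'/4]$. After finitely many steps we conclude that $T_L>T$ and that \eqref{c3} holds.

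\emph{Step 3: proof of \eqref{c1}.} We split the time interval into three parts.
\begin{itemize}
\item On $[0,t_L]$ we have $w_L(t)=U_L(t)-U^0(t/L)+U(0)-U(t)$. Both norms in \eqref{c1} tend to zero there, by Lemma \ref{layer} and Theorem \ref{T2}.
\item On $[t_L,\theta/2]$ they are at most $Cr$, by \eqref{p1} and the choice of $\tau_0$. Here $C$ is independent of $r$.
\item On $[\theta/2,T]$ they tend to zero, by \eqref{c3} and the decay of $\cI_\tau$.
\end{itemize}
Since $r$ is arbitrary, \eqref{c1} follows.

\emph{Step 4: proof of \eqref{c2}.} Fix $r$ again. On $[\theta/2,T]$ the estimate follows from \eqref{c3} and the decay of $\cI_\tau$. On $[0,\theta/2]$ we have
\[
w_L=(\widehat U_L-U)+\big(\cI_0(Q_L)-\cI_{t/L}(Q_0)\big).
\]
In view of \eqref{first}, it remains to estimate the second bracket in $X^{-1/2}$.

Let $F_\tau$ be either $\Phi_\tau-\pi$ or $K\circ\Phi_\tau$. In both cases $\p_\tau F_\tau=DF_\tau\,g$. Differentiating $F_{(t-s)/L}(Q_L(s))$ with respect to $s$ and using \eqref{split}, we find
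\[
F_0(Q_L(t))-F_{t/L}(Q_{L,0})=\int_0^tDF_{(t-s)/L}(Q_L(s))\,Z(U_L(s))\,ds.
\]
The states $U_L(s)$ are bounded, and $Q_L$ stays in a fixed compact subset of $\cO$. By Lemmas \ref{flow} and \ref{slow} and by \eqref{comp}, the integrand has norm at most $Ce^{-\gamma(t-s)/L}$ in $B^{-1/2}$. So the integral is $O(L)$. Finally, \eqref{comp} gives
\[
\|F_\tau(Q_{L,0})-F_\tau(Q_0)\|_{B^{-1/2}}\le C\eps_L
\]
uniformly in $\tau$. This proves \eqref{c2}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
(i) For fixed $t\in(0,T^*)$, \eqref{c3} gives, uniformly in $x$,
\[
L^{-1}g(Q_L)=\p_tQ_L-Z(U_L)\longrightarrow\p_tQ-Z(U)=-P_Q^\perp Z(U)=:\mu.
\]
Since $g(Q)=0$, we have $|g(Q_L)|\le C|Q_L-Q|$. It therefore suffices to show that $\mu(t)\ne0$ for small $t$. The map $t\mapsto\mu(t)$ is continuous in $B^{-1/2}$, so it is enough to check $t=0$.

The tensor $Q_0$ is normal to $S_*$ at $Q_0$, and $v_0=0$. Write \eqref{FH} as $f_2+f_4$, where $f_2$ and $f_4$ are homogeneous of degrees two and four in $(Q,\D Q)$. Integration by parts gives
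\[
\int\ip{Q_0}{\mu(0)}\,dx=-\int\ip{Q_0}{h(Q_0)}\,dx=\int(2f_2+4f_4)\,dx.
\]
We have $f_4\ge0$. By \eqref{LH} at $Q=0$ and Plancherel's theorem, $\int f_2\,dx>0$. Hence $\mu(0)\ne0$.

(ii) Put $\bar Q=e\otimes e-\frac13I$. The ray $\{s\bar Q:s>0\}$ is invariant under $\Phi_\tau$, and $\pi=Q_e$ on it. From $\bar Q^2=\frac13\bar Q+\frac29I$ and $|\bar Q|^2=\frac23$ we obtain
\[
\cS^*_{s\bar Q}\bar Q=\frac{2\xi}3(1-s)(1+2s)\bar Q.
\]
Consequently $K(Q_0)=\phi\,\bar Q$, where
\[
\phi(x)=\frac{2\xi}3\int_{s_+}^{s(x)}(1-\rho)(1+2\rho)\,d\rho.
\]
The range of $s$ is a nontrivial interval, so $\phi\in C_c^\infty$ is not identically zero. The Fourier transform of $\DD K(Q_0)=\mathbb P\big((e\cdot\D\phi)e\big)$ is
\[
i(k\cdot e)\Big(e-\frac{(k\cdot e)k}{|k|^2}\Big)\hat\phi(k).
\]
The multiplier is nonzero almost everywhere. Thus $\DD K(Q_0)\ne0$.
\end{proof}

\section{Appendix: Local existence and proof of Theorem \ref{T1}}

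\begin{proof}[\bf Proof of Theorem \ref{T1}]
Fix $L$ and a state $U_*=(Q_*,v_*)$. Choose a state $U^\sharp\in U_e+H^\infty$ within $\eta$ of $U_*$ in $X$, and write $U=U^\sharp+Y$. Then \eqref{split} has the form \eqref{lin}, with $P=0$, $V=\nu$, and $A^{ik}$, $\cS$ evaluated at $Q_*$. The forcing is admissible with constants $(\eta,C_\sharp)$. Here $L^{-1}G(U)$ is counted among the terms $m_4$, so $C_\sharp$ depends on $L$.

Lemma \ref{fix}(i) gives solutions with $U-U_e\in E^{3/2}_\theta$ on a common interval for all data near $U_*$, and they are Lipschitz in the data. Two solutions that equal $U_*$ at some time satisfy the hypotheses of Lemma \ref{fix}(ii) on a short subsequent interval, so they agree there. Hence the maximal solution $U=U_L$ exists and is unique. For $T<T_L$, compactness of $U([0,T])$ shows that it consists of finitely many such local solutions. In particular $U-U_e\in E^{3/2}_T$.

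To prove \eqref{strong}, put $\delta_zw=w(\cdot+z)-w$. The system is invariant under translations. Applying the Lipschitz dependence on each of the finitely many intervals, we find $z_0>0$ such that
\begin{equation}\label{transl}
\|\delta_zU\|_{L^\infty(0,T;X)}+\|\delta_zU\|_{L^2(0,T;X^{5/2})}\le C\|\delta_zU_0\|_X\qquad(|z|<z_0).
\end{equation}
For every $s$ one has
\[
\|w\|_{H^{s+1/2}}^2\simeq\|w\|_{B^s}^2+\int_{|z|<z_0}\|\delta_zw\|_{B^s}^2\,\frac{dz}{|z|^4}.
\]
One inequality follows from $B^s\subset H^s$ and Plancherel's theorem. The other follows from
\[
\|\delta_zw\|_{B^s}\le C\sum_j2^{js}\min\{1,2^j|z|\}\|\Delta_jw\|_{L^2}
\]
and Young's inequality for series.

Square \eqref{transl} and integrate against $|z|^{-4}dz$. If $U_0-U_e\in H^2\times H^1$, this gives
\[
U-U_e\in L^\infty(0,T;H^2\times H^1)\cap L^2(0,T;H^3\times H^2).
\]
The equation for $Q$ and the product rule $H^2\cdot H^1\subset H^1$ then give $\p_tQ\in L^2(0,T;H^1)$.
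\end{proof}

\end{document}
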